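\documentclass[intlimits]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
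\numberwithin{equation}{section}

\begin{document}
\title{The basis problem for paramodular forms of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the span of the paramodular theta series of degree $n$, arbitrary level and weight $k\equiv0\bmod4$. For $k>3n/2+1$ it consists of all forms with trivial boundary character, and in particular contains all cusp forms. For square free level $k>3n/2$ suffices, and the span is the full space of modular forms. The first bound is exact: for $n\ge3$ and each such $k$ with $n/2\le k\le3n/2+1$ there is a paramodular cusp form of some level which is orthogonal to all theta series.
\end{abstract}

\section{Introduction}
A paramodular group $\Gamma(T)$ of degree $n$ is the isometry group of a lattice of rank $2n$ with a nondegenerate alternating form. It is described by the elementary divisor matrix $T=\diag(1,t_2,\dots,t_n)$ of the form, and $t_n$ is called its level. Its $p$-adic closures are maximal compact subgroups when the level is square free. Other levels occur naturally as well, for example in the theory of newforms of Roberts and Schmidt \cite{RS}.

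The basis problem asks which modular forms are linear combinations of theta series of the same level. For the full modular group B\"ocherer solved it in weight $k>2n$ \cite{B83}, and later gave a criterion for smaller weights in terms of a value of the standard $L$-function \cite{B89}. Groups of type $\Gamma_0^{(n)}(N)$ are treated in \cite{BKS}, and vector valued forms of degree one in \cite{Mu}. B\"ocherer and Schulze-Pillot \cite{BSP} attached paramodular forms of weight $k\equiv 0\bmod 4$ to chains of modular lattices of rank $2k$. They proved that for square free level these theta series generate all cusp forms if $k\ge2n+4$, or if $k\ge2n+2$ and the level is odd. They left open both the case of other levels and the case of non-cuspidal forms.

The purpose of this article is to settle these two questions and to find the exact range of weights. Theta series satisfy a necessary condition at the boundary, which we call having trivial boundary character. We show that this condition is also sufficient, for every level if $k>3n/2+1$, and already for $k>3n/2$ if the level is square free or $n\le4$ (Theorem \ref{main}). The condition is empty for cusp forms and for square free level. We then show that the cusp forms of degree $n$ and weight $k\ge n/2$ are generated by theta series for all levels \emph{if and only if} $k>3n/2+1$ or $(n,k)=(2,4)$ (Theorem \ref{exact}). There are no cusp forms of weight $k<n/2$.

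In Section \ref{s2} we introduce the boundary condition and determine the levels for which it is automatic.

In Section \ref{s3} we prove that the paramodular invariants of the local Weil representation are spanned by characteristic functions of lattice chains. This takes the place of the explicit double coset decompositions of \cite{BSP}. For unimodular lattices and odd $p$ it goes back to Howe (see \cite[Ch.~5]{MVW}), and related results for finite Weil representations are in \cite{NRS,MS}.

Section \ref{s4} contains the solution of the basis problem. As in \cite{B83} we use pullbacks of Eisenstein series, but we compute only their boundary values, so that Klingen Eisenstein series need not converge. The local input is the structure of degenerate principal series found by Kudla and Rallis. The global input is the nonvanishing of an $L$-value, which we deduce from the functorial transfer of Cai, Friedberg and Kaplan. Arthur's classification is not used.

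In Section \ref{s5} we construct the counterexamples. They come from a variant of the lift of Ikeda \cite{Ik} and Ikeda and Yamana \cite{IY} with a different local component at two primes, together with a criterion for the existence of paramodular vectors.

The levels of these counterexamples are not square free, and we do not compute them. For square free level the bound $3n/2$ cannot be lowered in general (Remark \ref{levelone}), but we do not decide every individual pair $(n,k)$ below it.

\section{Paramodular forms and their boundary values}\label{s2}
Throughout, $k$ is a positive multiple of $4$ and $e(x)=\exp(2\pi ix)$. We write $G_n=Sp_n\subseteq GL_{2n}$ and
\[
\bm(A)=\begin{pmatrix}A&0\\0&{}^tA^{-1}\end{pmatrix},\quad
\bn(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\quad
J_n=\begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix}.
\]
Let $W=\Q^{2n}$ have the standard symplectic basis $e_1,\dots,e_{2n}$. For $T=\diag(t_1,\dots,t_n)$ with $1=t_1\mid t_2\mid\dots\mid t_n$ put $\Lambda_j=\Z e_j+\Z t_je_{n+j}$ and $\Lambda=\bigoplus\Lambda_j$. The stabilizers of $\Lambda$ in $G_n(\Q)$ and in $G_n(\A_f)$ are $\Gamma(T)$ and $K=\prod_pK_p$.

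Let $\cM_n$ be the space of holomorphic Siegel modular forms of degree $n$ and weight $k$ for all congruence subgroups, and $\cC_n$ the subspace of cusp forms, with $\cM_0=\cC_0=\C$. By strong approximation the action $\gamma f=f|_k\gamma^{-1}$ of $G_n(\Q)$ extends to a smooth action of $G_n(\A_f)$, and $M_k(T):=\cM_n^K$ is the space of modular forms for $\Gamma(T)$. The space $\cC_n$ is an orthogonal sum of irreducible representations $\sigma=\bigotimes\sigma_p$.

Let $\psi=\prod\psi_p$ be the character of $\A_f$ with $\psi(x)=e(-x)$ on $\Q$. The Fourier coefficients satisfy
\begin{equation}\label{fourier}
a(\bn(B)f,S)=\psi(\tr SB)\,a(f,S),\qquad a(\bm(A)f,S)=\det(A)^{-k}a(f,S[A])
\end{equation}
for adelic $B$ and rational $A$. For a smooth representation $\pi$ of $G_n(\Q_p)$ let $\pi_S$ be its largest quotient on which $\bn(B)$ acts by $\psi_p(\tr SB)$. If the coefficient at $S$ is nonzero on $\sigma$, then $(\sigma_p)_S\ne0$ for all $p$.

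Let $\Phi_r:\cM_n\to\cM_r$ be the iterated Siegel operator and $P_r$ the stabilizer of $\langle e_{r+1},\dots,e_n\rangle$. An element $q\in P_r$ has Levi components $q'\in G_r$ and $a_q\in GL_{n-r}$. The formula
\begin{equation}\label{bdry}
\Phi_r(qf)=|\det a_q|^k\,q'\,\Phi_r(f)
\end{equation}
holds for rational $q$. By strong approximation it holds for all $q\in P_r(\A_f)$ with $\det a_q\in\Q^\times$.

\begin{definition}
For $u\in\hat\Z^\times$ put $\epsilon(u)=\bm(\diag(1,\dots,1,u))$. A form $f\in\cM_n$ has trivial boundary character if
\[
\Phi_{n-1}(\epsilon(u)gf)=\Phi_{n-1}(gf)\quad\text{for all }u\in\hat\Z^\times,\ g\in G_n(\A_f).
\]
These forms make up a subrepresentation $\cM_n^\circ\supseteq\cC_n$, and we put $M_k^\circ(T)=(\cM_n^\circ)^K$.
\end{definition}

On $\cM_n^\circ$ formula \eqref{bdry} holds for all $q\in P_r(\A_f)$. For a representation $\pi$ of $G_r(\A_f)$ let $\Ind(\pi)$ be the space of smooth functions $F:G_n(\A_f)\to\pi$ with $F(qg)=|\det a_q|^kq'F(g)$; we use the same notation locally. We obtain equivariant maps
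\[
\beta_r:\cM_n^\circ\to\Ind(\cM_r),\qquad \beta_r(f)(g)=\Phi_r(gf).
\]
The map $\beta_n$ is injective, and $\beta_{r-1}(f)=0$ if and only if $\beta_r(f)\in\Ind(\cC_r)$.

\begin{proposition}\label{auto}
Let $c^2$ be the largest square dividing $t_n$. If $c\in\{1,2,3,4,6\}$, then $M_k^\circ(T)=M_k(T)$ for all $k$. Otherwise $M_k^\circ(T)\ne M_k(T)$ for all large $k$.
\end{proposition}
\begin{proof}
The boundary condition holds for $u=-1$. By \eqref{bdry} it holds for a given $u$ if for each primitive $v\in\Lambda\otimes\hat\Z$ some element of $K$ multiplies $v$ by $u$ and acts trivially on $v^\perp/\langle v\rangle$. For the first assertion it suffices to find such an element when $u\equiv1\bmod c$, and we may work at one prime $p$.

Put $a_j=\ord_pt_j$, and let $p^{b_j}$ exactly divide the component of $v$ in $\Lambda_j\otimes\Z_p$. Then $\min b_j=0$ and $\langle v,\Lambda_p\rangle=p^a\Z_p$ with $a=\min(a_j+b_j)$. If $b_j<\infty$, choose $w\in p^{-a_j-b_j}\Lambda_j\otimes\Z_p$ with $\langle v,w\rangle=1$. The isometry
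\[
x\mapsto x+(u-1)\langle x,w\rangle v+(u^{-1}-1)\langle v,x\rangle w
\]
acts as required, and it preserves $\Lambda_p$ if $\ord_p(u-1)\ge\max(b_j,a_j+b_j-a)$. This bound is $a_i-a$ for an index $i$ with $b_i=0$, and $a-a_j$ for an index $j$ with $a_j+b_j=a$. The sum of the two is at most $\ord_pt_n$, so one of them is at most $\ord_pc$.

Conversely, take $v=ce_1+e_n$, so that $\langle v,\Lambda\rangle=c\Z$. Suppose $g\in K$ multiplies $v$ by $u$ and is trivial on $v^\perp/\langle v\rangle$. Then $ge_1=e_1+\lambda v$ with $\lambda\in\hat\Z$, and $ge_n-e_n=(u-1-c\lambda)v$. The left side pairs with $\Lambda$ into $c^2\hat\Z$, hence $u\equiv1\bmod c$.

Let $H_0\subseteq G_{n-1}(\A_f)$ be the image of the stabilizer of $\langle v\rangle$ in $K$, and $H_1\ni-1$ the image of the stabilizer of $\{\pm v\}$. If $u\not\equiv\pm1\bmod c$, the image of $\bm(u1_n)$ lies in $H_0\setminus H_1$ by what we just saw. For large $k$ there is therefore a cusp form of degree $n-1$ fixed by $H_1$ but not by $H_0$. It is the boundary value at $v$ of a Klingen Eisenstein series in $M_k(T)$, and by \eqref{bdry} this series is not in $M_k^\circ(T)$.
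\end{proof}

The Eisenstein series of degree two with nontrivial character in \cite{PS} are explicit forms outside $M_k^\circ(T)$.

\section{Theta series and paramodular invariants}\label{s3}
Let $(V,Q)$ be the positive definite space over $\Q$ of dimension $2k$ which contains even unimodular lattices. Each $V_p$ is a sum of hyperbolic planes. Dual lattices are taken with respect to $b(x,y)=Q(x+y)-Q(x)-Q(y)$, and for $x\in V^n$ we put $Q(x)=(\frac12b(x_i,x_j))$.

\begin{definition}
A paramodular chain of level $T$ is a chain $L_1\supseteq\dots\supseteq L_n$ of lattices on $V$ with $L_j^\#=t_j^{-1}L_j$ and $Q(L_j)\subseteq t_j\Z$. Chains on $V_p$ are defined in the same way. We write $\Theta_k(T)$ for the span of the series
\[
\vartheta(L_1,\dots,L_n;Z)=\sum_{x\in L_1\times\dots\times L_n}e(\tr Q(x)Z).
\]
\end{definition}
By \cite[Theorem 5.4]{BSP} one has $\Theta_k(T)\subseteq M_k(T)$ for every $T$.

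For a quadratic space $U$ over $\Q_p$ of even dimension and trivial discriminant, $G_n(\Q_p)$ acts on the Schwartz space $\cS(U^n)$ by the Weil representation:
\[
\bm(A)\varphi(x)=|\det A|^{\dim U/2}\varphi(xA),\qquad \bn(B)\varphi(x)=\psi_p(\tr Q(x)B)\varphi(x),
\]
and $J_n$ acts by a multiple of the Fourier transform. The map
\[
\cS(V(\A_f)^n)\to\cM_n,\qquad\varphi\mapsto\vartheta(\varphi)=\sum_{x\in V^n}\varphi(x)e(\tr Q(x)Z)
\]
is equivariant; let $\cT_n$ be its image. Since $\Phi_r\vartheta(\varphi)=\vartheta(\varphi(\cdot,0))$, we have $\cT_n\subseteq\cM_n^\circ$.

We fix a prime $p$, write $x^*$ for the adjoint of $x\in\End(W_p)$, and put
\[
R=\{x\in\End(W_p)\mid x\Lambda_p\subseteq\Lambda_p,\ x^*\Lambda_p\subseteq\Lambda_p\},\qquad [y]=y+y^*.
\]
Then $K_p=\{g\in R\mid g^*g=1\}$. Let $\Lambda_{(a)}$ be the sum of the $\Lambda_j\otimes\Z_p$ with $\ord_pt_j=a$. An endomorphism of $\Lambda_p$ lies in $R$ if and only if its block $\Lambda_{(b)}\to\Lambda_{(a)}$ is divisible by $p^{b-a}$ for all $b>a$. So if $\fr$ is the radical of $R$, then $R/\fr=\prod_a\End(\Lambda_{(a)}/p\Lambda_{(a)})$, and $K_p$ maps onto the product of the corresponding symplectic groups.

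The order $R$ contains the coordinate projections $\varepsilon_1,\dots,\varepsilon_{2n}$, and $\varepsilon_j^*=\varepsilon_{n+j}$ for $j\le n$. If $x=x^*$, then $\langle xv,v\rangle=0$ for all $v$, and hence
\begin{equation}\label{trace}
x=\Bigl[\sum_{i<j}\varepsilon_i^*x\varepsilon_j\Bigr].
\end{equation}
In particular $1=[z]$ for some $z\in R$. For a left ideal $\fa$ and $y\in\fa$ we get $(u+y)^*(u+y)-u^*u=[u^*y+y^*zy]$. Thus the class of $u^*u$ in $[R]/[\fa]$ depends only on $u+\fa$.

The following lemma is a variant of Witt's theorem over semiperfect rings (compare \cite{Fi}).

\begin{lemma}\label{witt}
Let $\fa$ be an open left ideal of $R$, and let $u\in R^\times$ satisfy $u^*u-1\in[\fa]$. Then $u+\fa$ contains an element of $K_p$.
\end{lemma}
\begin{proof}
We may multiply $u$ on the left by elements of $K_p$ and change it modulo $\fa$. Lift an idempotent generator of the image of $\fa$ in $R/\fr$ to an idempotent $e\in\fa$, and put $f=1-e$. Then $\fa f\subseteq\fa\cap\fr$, so $f^*(u^*u-1)f\in\fr$. Hence, modulo $\fr$, the element $u$ is isometric on the image of $f$. Witt's theorem over $\mathbb F_p$ gives $g\in K_p$ with $guf\equiv f\bmod\fr$. Replacing $u$ by $guf+e$, we may assume $u\in1+\fr$.

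Now $x=u^*u-1=[y_0]$ lies in $\fr$, with $y_0\in\fa$. By \eqref{trace} we also have $x=[z_0]$ with $z_0\in\fr$. Therefore
\[
x=[y],\qquad y=f^*y_0f+f^*xe+e^*z_0e\in\fa\cap\fr .
\]
Write $(u^*u)^{-1}=[z_1]$ with $z_1\in R$ and put $u_1=u-(u^*)^{-1}y$. Then $u_1^*u_1-1=[y^*z_1y]$, and $y^*z_1y\in\fa\cap\fr^2$. Repeating this step gives a sequence in $u+\fa$ which converges to an element of $K_p$.
\end{proof}

\begin{theorem}\label{inv}
For every $T$ and every prime $p$, each element of $\cS(V_p^n)^{K_p}$ is a linear combination of characteristic functions of sets $L_1\times\dots\times L_n$, where $(L_j)$ is a paramodular chain of level $T$ on $V_p$.
\end{theorem}
\begin{proof}
Write $V_p=\Q_p^k\oplus\Q_p^k$ with $Q(x,x')={}^txx'$. The Fourier transform in the variables $x'$ identifies $\cS(V_p^n)$ with $\cS(W_p^k)$, where $G_n(\Q_p)$ acts through its linear action on $W_p$. An invariant function comes from a finite $R$-module $p^{-a}\Lambda_p^k/p^a\Lambda_p^k$. So it suffices to treat the characteristic function of an orbit $K_pw$ in this module, and we use induction on $|Rw|$.

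Let $\fa$ be the annihilator of $w$. For a character $\chi$ of the finite group $[R]/[\fa]$ define
\[
\phi_\chi(rw)=\chi(r^*r)\quad(r\in R),\qquad\phi_\chi=0\text{ outside }Rw.
\]
This function is $K_p$-invariant. The mean of the $\overline{\chi(1)}\phi_\chi$ is the characteristic function of $\{rw\mid r^*r-1\in[\fa]\}$. If such an $rw$ generates $Rw$, then $Rr+\fa=R$. Since $R$ is semilocal, $r+\fa$ contains a unit, and Lemma \ref{witt} gives $rw\in K_pw$. All other orbits in the set generate smaller modules. It remains to see that each $\phi_\chi$ corresponds to a chain.

Let $\mathcal L\subset W_p^k$ be the preimage of $Rw$. It is the direct sum of the $X_j=\varepsilon_j\mathcal L$ and $Y_j=\varepsilon_j^*\mathcal L$ for $j\le n$. The formula
\[
B_j(\varepsilon_jrw,\varepsilon_j^*sw)=\chi([s^*\varepsilon_jr])
\]
defines a bicharacter of $X_j\times Y_j$. Since $r^*r=\sum_{j\le n}[r^*\varepsilon_jr]$, the function $\phi_\chi$ is the tensor product of the $B_j$, extended by zero. The Fourier transform of $B_j$ in one of its two arguments is a multiple of the characteristic function of a compact open subgroup $L_j$ of $V_p$. Thus $\phi_\chi$ corresponds to a multiple of the characteristic function of $L_1\times\dots\times L_n$.

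This function is $K_p$-invariant. The elements $\bigl(\begin{smallmatrix}1&\Z_p/t_j\\0&1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}0&-1/t_j\\t_j&0\end{smallmatrix}\bigr)$ in the $j$-th plane give $Q(L_j)\subseteq t_j\Z_p$ and $L_j=t_jL_j^\#$. The elements $\bm(1+E_{ji})$ with $j>i$ give $L_j\subseteq L_i$.
\end{proof}

Averaging over $K$ and gluing local chains, we obtain:
\begin{corollary}\label{thetaK}
$\Theta_k(T)=\cT_n^K\subseteq M_k^\circ(T)$ for all $k$ and $T$.
\end{corollary}

For even $m\ge4$ let $U_m$ be the nonsplit space over $\Q_p$ of dimension $m$ and trivial discriminant. It is the sum of the quaternion division algebra $D$ and $(m-4)/2$ hyperbolic planes.

\begin{lemma}\label{nonsplit}
If more than $(m-4)/2$ of the $t_j$ have the same $p$-adic order, then $\cS(U_m^n)^{K_p}=0$.
\end{lemma}
\begin{proof}
Put $l=(m-4)/2$. We restrict to the variables belonging to these $t_j$ and rescale the form, which does not change $U_m$. So we may assume $T=1_n$ and $n>l$. After a partial Fourier transform an invariant becomes a function $\phi:W_p^l\to\cS(D^n)$ whose value at $w$ is fixed by the stabilizer of $w$ in $K_p$.

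The vectors of $\Lambda_p$ orthogonal to $w$ form a primitive sublattice of rank greater than $n$, which therefore contains a unimodular plane. So the stabilizer contains a conjugate of $SL_2(\Z_p)$. But $\cS(D)$ has no nonzero $SL_2(\Z_p)$-invariant. Indeed, such a function and its Fourier transform are supported on the maximal order $\mathcal O$, so the function is also invariant under translation by $\mathcal O^\#\supsetneq\mathcal O$, and hence vanishes.
\end{proof}

\section{The basis problem for arbitrary level}\label{s4}
In this section we assume one of the following:
\begin{enumerate}
\item[(A)] $k>3n/2+1$;
\item[(B)] $k>3n/2$, and for every prime $p$ at least $n/2-1$ of the $t_j$ have the same $p$-adic order.
\end{enumerate}
We fix $0\le r\le n$ and an irreducible $\sigma\subseteq\cC_r$ with $\Ind(\sigma)^K\ne0$. Let $\Sigma$ be a sufficiently large finite set of primes, containing the divisors of $2t_n$ and the primes where $\sigma$ ramifies.

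\subsection{Pullback of Eisenstein series}
Let $\iota:G_l\times G_r\to G_{l+r}$ be the block diagonal embedding, twisted in the second factor by conjugation with $\diag(1_r,-1_r)$. For $\Psi\in\cS(V(\A_f)^{l+r})$ let $\vartheta_{\rm gen}(\Psi)$ be the mean of $\vartheta(h\Psi)$ over $h\in O(V)\backslash O(V)(\A_f)$. For $f\in\sigma$ put
\[
\Omega(\Psi,f)(w)=\int\vartheta_{\rm gen}(\Psi)\begin{pmatrix}w&0\\0&-\bar z\end{pmatrix}f(z)\det(\operatorname{Im}z)^k\,dz,
\]
where $dz$ is the invariant measure of mass one on the quotient of $\mathfrak H_r$ by a small congruence subgroup. Then $\Omega(\Psi,f)\in\cT_l$. For $l=n$ and $h\in G_n(\A_f)$ we have
\begin{equation}\label{bval}
\beta_r(\Omega(\Psi,f))(h)=\Omega(\Psi_h,f),
\end{equation}
where $\Psi_h\in\cS(V(\A_f)^{2r})$ arises from $\iota(h,1)\Psi$ by setting $x_{r+1}=\dots=x_n=0$.

Let $\cI_N$ be the space of smooth functions $\phi$ on $G_N(\Q_p)$ with $\phi(\bm(A)\bn(B)g)=|\det A|^k\phi(g)$. Let $\phi_s$ be the standard extension of $\phi$ to the exponent $k+s$. Put $\lambda\Psi(g)=(g\Psi)(0)$ and $\cR_N=\lambda\cS(V_p^N)\subseteq\cI_N$. We use the following published results.

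\smallskip
(i) \cite{KR92}. If $2k>N+1$, then $\cI_N/\cR_N$ is a quotient of $\cS(U_m^N)$ with $m=2N+2-2k$. It is zero if $m<4$.

(ii) \cite{PSR,LR}. Choose $\delta\in G_{2r}(\Q)$ whose coset modulo the Siegel parabolic subgroup is fixed by all $\iota(g,g)$. For $\phi\in\cI_{2r}$ the operator
\[
Z_p(s,\phi)=\int_{G_r(\Q_p)}\phi_s(\delta\iota(g,1))\,\sigma_p(g^{-1})\,dg
\]
converges for large $\operatorname{Re}s$ and is rational in $p^{-s}$, with a denominator independent of $\phi$. Let $\nu_p\ge0$ be the largest order of a pole at $s=0$, and $Z_p^*(\phi)$ the coefficient of $s^{-\nu_p}$. Then $Z_p^*\neq0$ and
\[
Z_p^*(\iota(g_1,g_2)\phi)=\sigma_p(g_1)Z_p^*(\phi)\sigma_p(g_2)^{-1}.
\]

(iii) Let $l=r$, and let $\Psi$ and $f$ be pure tensors which are standard outside $\Sigma$. By the Siegel--Weil formula for anisotropic spaces \cite{KR88}, the Eisenstein series attached to $\Psi$ is holomorphic at $s=0$, with value $\vartheta_{\rm gen}(\Psi)$. The basic identity of the doubling method \cite{PSR} then shows that
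\begin{equation}\label{doubling}
c(s)\,L^\Sigma(k-r+s,\sigma)\bigotimes_{p\in\Sigma}Z_p(s,\lambda\Psi_p)f
\end{equation}
is holomorphic at $s=0$, with value $\Omega(\Psi,f)$. Here $L^\Sigma$ is the partial standard $L$-function. Up to a factor without zeros or poles, $c(s)$ is Hua's integral $\int\det(1-z\bar z)^{k+s/2-r-1}$ over the bounded realization of $\mathfrak H_r$, divided by $\zeta^\Sigma(k+s)\prod_{i=1}^r\zeta^\Sigma(2k+2s-2i)$. Since $k>r$, it is finite and nonzero at $s=0$.

\smallskip
For $r=0$ the integrals and $L$-functions are to be omitted.

\subsection{Nonvanishing}
For $k>3r/2+1$ the next proposition is in the range of absolute convergence found by Shimura \cite{Sh}. The following proof covers the remaining weights as well.

\begin{proposition}\label{nonvan}
For $r\ge1$ and $k>3r/2$ the function $L^\Sigma(s,\sigma)$ has no zero at $s=k-r$.
\end{proposition}
\begin{proof}
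By \cite{CFK} the cuspidal representation generated by $\sigma$ has a transfer to $GL_{2r+1}$ which matches its infinitesimal character and almost all Satake parameters. So there are unitary cuspidal representations $\pi_i$ of general linear groups and real numbers $s_i$ with $L^\Sigma(s,\sigma)=\prod_iL^\Sigma(s+s_i,\pi_i)$. The family of the $\pi_i|\cdot|^{s_i}$ is stable under duality \cite{JS81}. Their infinitesimal characters partition the set
\[
\{0,\ \pm(k-r),\ \pm(k-r+1),\dots,\ \pm(k-1)\}.
\]

By Clozel's purity lemma \cite[Lemme 4.9]{Cl} the $i$-th part is stable under $a\mapsto2s_i-a$. In particular $2s_i\in\Z$. The part containing $0$ belongs to a self-dual member, which has $s_i=0$. For any other part, $a$ and $2s_i-a$ have either opposite signs or equal signs. This gives
\[
|s_i|\le(r-1)/2\qquad\text{or}\qquad|s_i|\ge k-r\ge(r+1)/2 .
\]

Suppose the second case occurs, and let $x=s_i$ be maximal. Take $p\notin\Sigma$ and consider the $2r+1$ exponents $\log_p|\alpha|$ of the Satake parameters $\alpha$ of the unitary representation $\sigma_p$. By the classification in \cite{MT} they can be arranged in progressions
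\[
y+\{\tfrac{d-1}2,\tfrac{d-3}2,\dots,-\tfrac{d-1}2\},\qquad|y|<1,
\]
where those with $y\ne0$ come in pairs with equal $d$ and opposite $y$. A paired progression has $d\le r$ and stays below $(r+1)/2$. At most one progression has $d\ge r+2$. Hence every exponent $\ge(r+1)/2$ is simple and lies in $\frac12\Z$.

The exponents of $\pi_i|\cdot|^x$ have mean $x$ and differ from $x$ by less than $\frac12$ \cite{JS81}. The largest of them must therefore equal $x$. So they all equal $x$, and $\pi_i$ is a character. Now recall from \cite{JS76} that $L^\Sigma(s,\pi)\ne0$ for $\operatorname{Re}s\ge1$ if $\pi$ is unitary cuspidal. The member dual to $\pi_i|\cdot|^x$ thus produces a pole of $L^\Sigma(s,\sigma\otimes\pi_i)$ at $x+1>r/2+1$. This contradicts the theorem of Kudla and Rallis \cite[\S7.2]{KR94} that such a function has no pole to the right of $r/2+1$.

Thus $|s_i|\le(r-1)/2$ and $k-r+s_i\ge1$ for all $i$, and \cite{JS76} gives the assertion.
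\end{proof}

For $l\in\{r,n\}$ let $\cQ_l$ be the space of coinvariants of $(\cI_{l+r}/\cR_{l+r})\otimes\sigma_p$ under $G_r(\Q_p)$, acting through the second factor of $\iota$ and through $\sigma_p$. It is a representation of $G_l(\Q_p)$.

\begin{lemma}\label{quot}
One has $\cQ_n^{K_p}=0$. If $r<n$, then $\cQ_r=0$.
\end{lemma}
\begin{proof}
Put $m=2(l+r+1-k)$. By (i) we may assume $m\ge4$, and $\cQ_l$ is a quotient of
\[
\cS(U_m^l)\otimes\bigl(\cS(U_m^r)\otimes\sigma_p\bigr)_{G_r(\Q_p)}.
\]
If the second factor is nonzero, then $\sigma_p^\vee\cong\bar\sigma_p$ is a quotient of $\cS(U_m^r)$. As $\sigma$ has a nonzero Fourier coefficient of rank $r$, this forces $m\ge r$. But $m<r$ holds under (A), and it also holds if $l=r<n$. In the remaining case we have $l=n$, condition (B) and $m\le n+1$, so Lemma \ref{nonsplit} applies.
\end{proof}

\begin{lemma}\label{hol}
One has $\nu_p=0$ for all $p\in\Sigma$, and $L^\Sigma(k-r,\sigma)$ is finite and nonzero.
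\end{lemma}
\begin{proof}
If $Z_p^*$ vanished on $\cR_{2r}$, then $\sigma_p$ would be a quotient of $\cQ_r$. Lemma \ref{quot} excludes this, since for $r=n$ we have $\sigma_p^{K_p}\ne0$. So we can choose $\Psi$ and $f$ with $\bigotimes Z_p^*(\lambda\Psi_p)f\ne0$. The function \eqref{doubling} is holomorphic at $s=0$, and by Proposition \ref{nonvan} there is no zero which could cancel a pole.
\end{proof}

\subsection{Basis problem}
\begin{proposition}\label{onto}
Every element of $\Ind(\sigma)^K$ is of the form $\beta_r(F)$ with $F\in\Theta_k(T)$.
\end{proposition}
\begin{proof}
Embed $G_{2r}$ in $G_{n+r}$ by leaving out the variables $r+1,\dots,n$. For $p\in\Sigma$ define
\[
Y_p:\cI_{n+r}\otimes\sigma_p\to\Ind(\sigma_p),\qquad Y_p(\phi\otimes v)(h)=Z_p\bigl(0,(\iota(h,1)\phi)|_{G_{2r}}\bigr)v .
\]
By Lemma \ref{hol} and (ii) this map is well defined, $G_n(\Q_p)$-equivariant and $G_r(\Q_p)$-invariant.

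We claim that $Y_p$ is onto. The cosets of the Siegel parabolic subgroup in $G_{n+r}$ are the Lagrangian subspaces of the sum of the symplectic spaces of $G_n$ and $G_r$. The coset of $\delta$ is the sum of $\langle e_{r+1},\dots,e_n\rangle$ and the diagonal. Its orbit under $G_n\times G_r$ is the open set of Lagrangians meeting the second summand trivially, and its stabilizer is $\{(q,q')\mid q\in P_r\}$. The sections supported on this orbit therefore form the representation $\Ind(C_c^\infty(G_r(\Q_p)))$. On them $Y_p$ is induced by the surjection
\[
C_c^\infty(G_r(\Q_p))\otimes\sigma_p\to\sigma_p,\qquad\xi\otimes v\mapsto\int\xi(g)\sigma_p(g^{-1})v\,dg .
\]
Induction is exact, so the claim follows.

Consequently $\Ind(\sigma_p)/Y_p(\cR_{n+r}\otimes\sigma_p)$ is a quotient of $\cQ_n$. By Lemma \ref{quot} the space $Y_p(\cR_{n+r}\otimes\sigma_p)$ contains $\Ind(\sigma_p)^{K_p}$.

For $p\notin\Sigma$ the space $\Ind(\sigma_p)^{K_p}$ is a line, by the Iwasawa decomposition. By \eqref{bval}, \eqref{doubling} and Lemma \ref{hol}, $\beta_r(\Omega(\Psi,f))$ is a fixed nonzero multiple of the tensor product of the spherical vectors outside $\Sigma$ and the $Y_p(\lambda\Psi_p\otimes f_p)$ for $p\in\Sigma$. Hence $\beta_r(\cT_n)\supseteq\Ind(\sigma)^K$. Now average over $K$ and use Corollary \ref{thetaK}.
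\end{proof}

\begin{theorem}[Basis problem for paramodular forms]\label{main}
Let $k\equiv0\bmod4$.
\begin{enumerate}
\item If $k>3n/2+1$, then $\Theta_k(T)=M_k^\circ(T)$ for every $T$. In particular every cusp form for $\Gamma(T)$ is a linear combination of theta series of level $T$.
\item The same holds for $k>3n/2$ under condition {\rm(B)}, in particular for every $T$ if $n\le4$.
\item If the level is square free and $k>3n/2$, then $\Theta_k(T)=M_k(T)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f\in M_k^\circ(T)$. Suppose that $\beta_r(f)$ lies in $\Ind(\cC_r)^K=\bigoplus_\sigma\Ind(\sigma)^K$, as is the case for $r=0$. By Proposition \ref{onto} we can subtract an element of $\Theta_k(T)$ to achieve $\beta_r(f)=0$. Then $\beta_{r+1}(f)\in\Ind(\cC_{r+1})^K$. Continuing up to $r=n$ we arrive at $f=0$. This proves (1) and (2).

For square free level at least half of the $t_j$ have the same $p$-adic order. So (3) follows from (2) and Proposition \ref{auto}.
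\end{proof}

In degree two, for example, all paramodular cusp forms of any level and any weight divisible by $4$ are linear combinations of theta series. The proof also gives
\[
\dim\Theta_k(T)=\sum_{r=0}^n\dim\Ind(\cC_r)^K
\]
under (A) or (B).

\begin{remark}\label{levelone}
Known examples of level one show that $3n/2$ cannot be lowered in {\rm(3)} in general. Let $n\equiv2\bmod4$, $n\ge14$, and let $k$ be the largest multiple of $4$ with $k\le3n/2$. The Ikeda lift \cite{Ik} of an eigenform $g$ of weight $2k-n$ has standard $L$-function $\zeta(s)\prod_{i=1}^nL(s+k-i,g)$. Its value at $s=k-n$ contains the central value of $L(s,g)$, which vanishes because the root number is $-1$. By \cite{B89} the lift is not a linear combination of theta series.
\end{remark}

\section{Cusp forms orthogonal to all theta series}\label{s5}
\subsection{Paramodular vectors}
For large gaps between the $t_j$, invariance under $K_p$ comes close to invariance under $SL_2(\Z_p)^n$. In degree two this is used in \cite{RS}. In higher degree it turns out to be a weak condition.

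\begin{lemma}\label{paravec}
Let $n\ge3$, and let $\pi$ be a smooth representation of $G_n(\Q_p)$ on which $-1$ acts trivially. Suppose $\pi_S\ne0$ for some nondegenerate $S$ which is isotropic over $\Q_p$. Then $\pi^{K_p}\ne0$ for some $T$ whose entries are powers of $p$.
\end{lemma}
\begin{proof}
Let $H=SL_2(\Z_p)^n\subset G_n(\Z_p)$. For $t_j=p^{2a(j-1)}$ the group $K_p$ is conjugate to the stabilizer of $\bigoplus_jp^{a(j-1)}(\Z_pe_j+\Z_pe_{n+j})$. This group also stabilizes the dual lattice, so its elements are integral and congruent to elements of $H$ modulo $p^a$. As $a$ may be taken large, it suffices to show $\pi^H\ne0$.

Choosing a generic basis of isotropic vectors, we may assume that $S$ has zero diagonal and no other zero entry. Let $M$ be the space of coinvariants of $\pi$ under the $\bn(B)$ with diagonal $B$. Under the remaining $\bn(B)$ its elements have compact supports in the space of symmetric matrices with zero diagonal, and the stalk at $S$ is $\pi_S$. Since $n\ge3$, the diagonal torus $A$ acts properly, with stabilizers $\pm1$, on the set of such matrices without further zero entries.

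Let $A_0\subset A$ be the maximal compact subgroup. Take $v\in M$ with nonzero image in $\pi_S$, fixed by an open subgroup $A_1\ni-1$ of $A_0$. Cut $v$ down to a compact open $A_1$-stable neighbourhood of $S$ whose translates under $A/A_1$ are disjoint, and sum over $A_0/A_1$. We obtain a vector in $M^{A_0}$ whose translates under $A/A_0\cong\Z^n$ are linearly independent.

Suppose $\pi^H=0$. In the Iwahori--Hecke algebra of $SL_2(\Q_p)$ let $T_0,T_1$ be the standard generators, where $T_0+1$ is a multiple of the idempotent of $SL_2(\Z_p)$. The operator $X$ of the double coset of $\diag(p,p^{-1})$ is the product of $T_0$ and $T_1$. Since $(T_1+1)(T_1-p)=0$, the element $(X-1)(X+p)$ lies in the two-sided ideal generated by $T_0+1$. Hence $\prod_{j=1}^n(X_j-1)(X_j+p)$ annihilates the vectors of $\pi$ fixed by the Iwahori subgroup of $H$.

On $M$ the operator $X_j$ induces $p^2$ times the $j$-th generator of $A/A_0$. By Jacquet's lemma every vector of $M^{A_0}$ has a translate which comes from an Iwahori fixed vector. This contradicts the linear independence found above.
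\end{proof}

\subsection{A lift of Ikeda type}
We follow the method of \cite{IY}, in which automorphy is checked on Fourier--Jacobi coefficients. At two primes we replace the degenerate principal series by the Weil representation of the nonsplit space $U_n$. Lifts with other local components are constructed by theta correspondence in \cite{Ya}.

\begin{proposition}\label{lift}
Let $n\ge6$ be even and $k\ge n/2$. There are a prime $p_1$ and a nonzero subrepresentation $\cE\subseteq\cC_n$ on which the centre of $G_n(\A_f)$ acts trivially, and which as a representation of $G_n(\Q_{p_1})$ is a sum of quotients of $\cS(U_n^n)$.
\end{proposition}
\begin{proof}
First let $k=n/2$. Take a positive definite space $V'$ of dimension $n$ and square determinant which is nonsplit at exactly two primes $p_1,p_2$. Let $\cE$ consist of the forms
\[
\int_{O(V')\backslash O(V')(\A_f)}\det(h_{p_1})\det(h_{p_2})\,\vartheta(h\varphi)\,dh .
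\]
Their singular Fourier coefficients vanish, because a tuple of rank less than $n$ is fixed by a reflection at $p_1$. They are nonzero for suitable $\varphi$ supported near a basis of $V'$. The centre acts trivially because $\det(-1)=1$.

Now let $\kappa=k-n/2\ge1$ and $\eta=(-1)^{n/2}$.

\emph{Step 1: a form of half-integral weight.} For large primes $p_1\ne p_2$ there is a newform of weight $2\kappa$ and level $p_1p_2$ with both Atkin--Lehner eigenvalues $-1$ \cite{Ma}. Its local components are the Steinberg representation at $p_1,p_2$, and principal series attached to unramified unitary characters $\mu_p^{\pm1}$ elsewhere.

Let $\omega_\eta$ be the Weil representation of the metaplectic cover of $SL_2$ attached to the form $\eta x^2$. An element $\tilde a$ of the covering torus acts in it by $\phi(x)\mapsto\chi_p(\tilde a)|a|^{1/2}\phi(ax)$, with a genuine character $\chi_p$. Let $\rho_p$ be the odd part of $\omega_\eta$ for $p=p_1,p_2$, and the principal series attached to $\mu_p\chi_p$ otherwise. Let $\rho_\infty$ be the holomorphic discrete series of weight $\kappa+\frac12$.

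The product of these representations belongs to Waldspurger's packet of the newform, formed with $\omega_\eta$. A member of the packet is cuspidal automorphic if and only if $-1\in SL_2(\Q)$ acts trivially on it \cite{Wa}. Relative to the even part of $\omega_\eta$, the local central signs are $-1$ at $p_1,p_2$, $(-1)^k=1$ at infinity, and $1$ elsewhere. So the condition holds, and we get an equivariant map $h\mapsto g_h$ from $\bigotimes_p\rho_p$ to cusp forms of weight $\kappa+\frac12$.

\emph{Step 2: the Fourier series.} For $p\ne p_1,p_2$ let $\Pi_p$ be the representation of $G_n(\Q_p)$ obtained by normalized induction of $\mu_p\circ\det$ from the Siegel parabolic subgroup. It is irreducible \cite{KR92}. For nondegenerate $S$ put
\[
W_{p,S}(u)=c_p\,\frac{|\det S|^{(n+1)/4}}{L(\frac12,\mu_p\xi_{\eta\det S})}\int u(J_n\bn(B))\,\psi_p(-\tr SB)\,dB .
\]
Here $\xi_t$ is the character of $\Q_p(\sqrt t)$, and the integral is defined by analytic continuation in $\mu_p$. The constant $c_p\neq 0$ is chosen so that the spherical vector gets the value $1$ if $p$ is odd and $S$ is unimodular. The same formula in size one, with the same $\eta$, defines functionals $\tilde W_{p,t}$ on $\rho_p$.

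For $p=p_1,p_2$ let $\Pi_p=\cS(U_n^n)$. Fix a square root of each square in $\Q_p^\times$, and a volume form on $U_n$ with $\det Q(x)=\eta\det(x)^2$. Put
\[
W_{p,S}(\varphi)=|\det S|^{n/4}\int_{O(U_n)}\det(g)\,\varphi(gx_S)\,dg,\qquad\tilde W_{p,t}(\phi)=|t|^{1/4}\phi(\sqrt{\eta t}),
\]
where $Q(x_S)=S$ and $\det x_S=\sqrt{\eta\det S}$. The functionals are zero if $x_S$ or $\sqrt{\eta t}$ does not exist.

By uniqueness of Whittaker functionals we can write
\[
g_h(z)=\sum_{t>0}t^{(2\kappa+1)/4}C(t)\prod_p\tilde W_{p,t}(h_p)\,e(tz),
\]
with $C(t)=0$ if one of the functionals is zero. For $u\in\bigotimes_p\Pi_p$ define
\[
F_u(Z)=\sum_{S>0}\det(S)^{k/2}\,C(\det S)\prod_pW_{p,S}(u_p)\,e(\tr SZ).
\]

Substitution in the integrals gives
\[
W_{p,S}\circ\bm(A)=\alpha_p(\det A,\det S)W_{p,S[A]},\qquad\tilde W_{p,t}\circ\tilde a=\chi_p(\tilde a)\alpha_p(a,t)\tilde W_{p,a^2t},
\]
where $\alpha_p(a,t)=\mu_p(a)^{-1}$ for $p\ne p_1,p_2$, and $\alpha_p(a,t)=a\sqrt{\eta t}/\sqrt{\eta a^2t}$ for $p=p_1,p_2$. The equivariance of $g_h$ yields $C(a^2t)=C(t)\prod_p\alpha_p(a,t)$ for rational $a>0$. This extends to $a<0$, since exactly two of the factors change sign. So the coefficients of $F_u$ satisfy \eqref{fourier}. We also see that $F_u$ is unchanged if $-1\in G_n(\Q_p)$ is applied to $u$.

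The series converges, because its coefficients are supported on a lattice and grow polynomially in $\det S$. For $C(t)$ it suffices to consider square free $t$. Then $\tilde W_{p,t}$ has the value $|t|_p^{1/2}$ on the spherical vector for $p\nmid2p_1p_2$, finitely many test vectors suffice at the other three primes, and Hecke's bound applies. For $p\ne p_1,p_2$ every vector of $\Pi_p$ is a combination of parabolic translates of the spherical vector, and the bound for Siegel series in \cite[\S4]{Ik} applies. For $p=p_1,p_2$ we may take $x_S$ in the support of $\varphi$. The integral is then over elements of norm $O(|\det S|_p^{-1/2})$, a set of polynomial volume.

\emph{Step 3: Fourier--Jacobi coefficients.} Fix a positive definite rational $S'$ of size $n-1$ and put $d=\det S'$. Write
\[
A_x=\begin{pmatrix}1_{n-1}&x\\0&1\end{pmatrix},\qquad\bn(z,y,b)=\bn\begin{pmatrix}z&y\\{}^ty&b\end{pmatrix}.
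\]
Let $\mathcal J$ be the Jacobi group generated by the $\bm(A_x)$, the $\bn(z,y,b)$ and the group $SL_2$ in the last variable. In its Weil representation $\omega_{S'}$ on $\cS(\Q_p^{n-1})$, the element $\bm(A_x)$ translates by $x$, and $\bn(z,y,b)$ multiplies $\phi(x)$ by $\psi_p(\tr S'z+2\,{}^txS'y+bS'[x])$. Let $\rho_p^d$ be $\rho_p$ composed with conjugation by $\diag(1,d)$.

We claim that there are $\mathcal J(\Q_p)$-maps $j_p:\Pi_p\to\omega_{S'}\otimes\rho_p^d$ such that
\begin{equation}\label{FJ}
W_{p,S'\perp t}=|t|_p^{(n-1)/4}\,({\rm ev}_0\otimes\tilde W_{p,dt})\circ j_p\qquad\text{for all }t\ne0 .
\end{equation}
It is enough to prove this up to a factor independent of $t$.

Let $p=p_1$ or $p_2$. If $U_n$ does not represent $S'$, take $j_p=0$. Otherwise choose $x'$ with $Q(x')=S'$, and $v$ orthogonal to $x'$ with $\det(x',v)=1$, so that $Q(v)=\eta/d$. Put
\[
j_p(\varphi)(x,\lambda)=\int_{O(U_n)}\det(g)\,\varphi\bigl(gx',\,g(x'x+\lambda v)\bigr)\,dg .
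\]
This is a Schwartz function, odd in $\lambda$. The decomposition $U_n=S'\perp\langle\eta/d\rangle$ shows that $j_p$ is equivariant. Taking $x_S=(x',\sqrt{\eta dt}\,v)$ gives \eqref{FJ}.

For the other primes consider
\[
\ell(u)=\int u(J_{n-1}\bn(z,0,0))\,\psi_p(-\tr S'z)\,dz .
\]
This functional transforms under $\bn(z,y,b)$ by $\psi_p(\tr S'z)$, and under the torus of $SL_2$ by $\mu_p(a)|a|^{(n+1)/2}$. So does the functional $\phi\otimes h\mapsto\phi(0)h(1)$ on $\omega_{S'}\otimes\rho_p^d$; the two genuine characters cancel because $S'\perp\langle\eta d\rangle$ has trivial discriminant. The latter functional identifies $\omega_{S'}\otimes\rho_p^d$ with the representation of $\mathcal J$ induced from this character, so Frobenius reciprocity gives $j_p$.

In the range of absolute convergence the integral defining $W_{p,S'\perp t}(u)$ equals
\[
\int\!\!\int\ell(J_1\bn(0,y,b)u)\,\psi_p(-tb)\,dy\,db ,
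\]
with $J_1$ acting in the last variable. Insert $\phi\otimes h$ for $j_p(u)$. By Fourier inversion the integral over $y$ gives a constant times $\phi(0)$. The integral over $b$ then gives a constant times the integral defining $\tilde W_{p,dt}(h)$. The $L$-factors on both sides of \eqref{FJ} agree, and analytic continuation proves the claim.

For almost all $p$ the map $j_p$ sends the spherical vector into the line of $\mathcal J(\Z_p)$-invariants, and \eqref{FJ} for $t=1$ shows that the image is the standard vector. So $j=\bigotimes j_p$ is defined. The positive definite matrices with upper left block $S'$ are the $(S'\perp t)[A_x]$ with $t>0$ and $x\in\Q^{n-1}$. If $j(u)=\sum_i\phi_i\otimes h_i$, then \eqref{FJ} and the product formula show that the Fourier--Jacobi coefficient of $F_u$ of index $S'$ is
\[
d^{(n-1)/4}\sum_ig_{h_i}(z/d)\sum_{x\in\Q^{n-1}}\phi_i(x)\,e(S'[x]z+2\,{}^txS'\zeta).
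\]
This expression is $SL_2(\Q)$-equivariant of weight $\kappa+\frac12+\frac{n-1}2=k$.

\emph{Step 4.} The group $SL_2(\Q)$ and the rational Siegel parabolic subgroup generate $G_n(\Q)$. So $u\mapsto F_u$ is an equivariant map to $\cC_n$; let $\cE$ be its image. Choose $t$ with $C(t)\ne0$, so that $\eta t$ is a square at $p_1$ and $p_2$. There is a positive definite rational $S$ of determinant $t$ which is equivalent to $U_n$ at both primes. All $W_{p,S}$ are then nonzero, and hence $\cE\ne0$.
\end{proof}

\subsection{The exact range of weights}
\begin{proposition}\label{counter}
Let $n\ge3$ and $n/2\le k\le3n/2+1$. For some $T$ there is a nonzero cusp form in $M_k(T)$ which is orthogonal to $\Theta_k(T)$.
\end{proposition}
\begin{proof}
Let $m$ be the least even integer $\ge\max(n,6)$. Since $4\mid k$, we have
\begin{equation}\label{ineq}
k\ge m/2,\qquad m+2k\le4n+2 .
\end{equation}
Take $\cE\subseteq\cC_m$ and $p_1$ from Proposition \ref{lift}, and $F\in\cE$ with $a(F,S)\ne0$ for some $S$. Let $\Sigma\ni p_1$ be a finite set of primes such that $F$ is fixed by $G_m(\Z_q)$ for all $q\notin\Sigma$. We construct $f\in\cC_n$ with the following properties.
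\begin{enumerate}
\item[(a)] It is fixed by $G_n(\Z_q)$ for $q\notin\Sigma$ and by $-1\in G_n(\Q_q)$ for $q\in\Sigma$.
\item[(b)] One has $a(f,S_1)\ne0$ for some $S_1$ which is isotropic at all $q\in\Sigma$.
\item[(c)] It lies in a sum of $G_n(\Q_{p_1})$-quotients of $\cS(U_m^n)$.
\end{enumerate}
If $m=n$ we take $f=F$, since forms in at least five variables are isotropic over $\Q_q$.

Let $m>n$ and write $S=\bigl(\begin{smallmatrix}S_1&X\\{}^tX&S_2\end{smallmatrix}\bigr)$ with $S_1$ of size $n$. By strong approximation for $SL_m$ we may move $F$ and $S$ by an element of $SL_m(\Z)$ so that $S_1$ is isotropic at all $q\in\Sigma$ and $X\ne0$. Using \eqref{fourier} at the primes of $\Sigma$, remove from $F$ all coefficients whose index is not congruent to $S$ modulo $q^a$ for all $q\in\Sigma$. Then sum over the group generated by the elements $(-1_{2n},1)\in G_n(\Q_q)\times G_{m-n}(\Q_q)$, $q\in\Sigma$. Call the result $F'\in\cE$, and let $f(z)$ be the coefficient of $e(\tr S_2w)$ in $F'(\diag(z,w))$. Then (a) and (c) hold.

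The number $a(f,S_1)$ is the sum of the coefficients of $F'$ at matrices with diagonal blocks $S_1,S_2$. Their off-diagonal blocks $X'$ range over a finite set which does not depend on $a$. For large $a$ a congruence $X'\equiv\pm X\bmod q^a$ is therefore an equality. So only two terms of the sum over the group contribute: the identity and the product of all generators. On our forms the latter acts as the rational element $(-1_{2n},1)$. Hence $a(f,S_1)=2a(F,S)\ne0$, which is (b).

Choose an irreducible $\sigma\subseteq\cC_n$ in which the projection of $f$ has nonzero coefficient at $S_1$. By (a), (b) and Lemma \ref{paravec}, applied at each $q\in\Sigma$, we have $\sigma^K\ne0$ for some $T$. By (c) the representation $\sigma_{p_1}$ is a quotient of $\cS(U_m^n)$.

If $\sigma$ were not orthogonal to $\cT_n$, then $\sigma_{p_1}$ would also be a quotient of $\cS(V_{p_1}^n)$. The conservation relation \cite{SZ} says that the dimensions of first occurrence in the split and the nonsplit Witt tower add up to $4n+4$. It would give $m+2k\ge4n+4$, contrary to \eqref{ineq}.
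\end{proof}

For $n\le2$ every positive multiple of $4$ exceeds $3n/2$. Theorem \ref{main} and Proposition \ref{counter} therefore give the complete answer.

\begin{theorem}[Exact range for the basis problem]\label{exact}
Let $k\equiv0\bmod4$ and $k\ge n/2$. The following are equivalent.
\begin{enumerate}
\item For every $T$, all cusp forms of weight $k$ for $\Gamma(T)$ lie in $\Theta_k(T)$.
\item For every $T$, one has $\Theta_k(T)=M_k^\circ(T)$.
\item $k>3n/2+1$ or $(n,k)=(2,4)$.
\end{enumerate}
\end{theorem}

\end{document}
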